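\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\PV}{\mathrm{P.V.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Linear vortex symmetrization: exact asymptotics]{Linear vortex symmetrization: factorization of the spectral density function and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $2d$ Euler equations linearized around a radially decreasing vortex. On each angular mode $|k|\ge2$ we write the spectral density function of Ionescu and Jia as the product of a positive kernel, which depends only on the vortex, and a scalar amplitude. We prove matching upper and lower bounds for the kernel. We also prove Sobolev, Gevrey and analytic bounds for the amplitude, with the optimal weight at the center and with constants independent of $k$.

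We then compute the leading term of the solution as $t\to\infty$. For a nondegenerate vortex and generic smooth data, the final vorticity profile vanishes at the center to order exactly $\sqrt{k^2+8}$. This rules out the order $|k|+2$ stated in earlier work. The asymptotic laws predicted by Bassom and Gilbert hold, with explicit constants. The results allow the vortex to be flat to any finite order at its center, and at a degenerate center smooth perturbations are in general not depleted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The vorticity of an ideal incompressible fluid in the plane evolves according to
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \Delta\psi=\omega .
\end{equation}
Every radial function $\Omega(r)$ is a steady solution. When $\Omega$ is decreasing, differential rotation is expected to wind a small perturbation into a spiral, so that the vorticity returns weakly to a radial state. For \eqref{euler} this is known near a point vortex \cite{IJpt}, and the analogous statement is known near stable monotone shear flows \cite{BM,IJsh,MZ}. For smooth vortices it is open. This paper concerns the linearized equation, whose long time behavior at the center of the vortex we determine exactly.

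\subsection{Motivation and earlier results}
Mixing is weak at the center, and there the nonlocal term of the linearized equation expels vorticity. Bassom and Gilbert \cite{BG} studied this effect by matched asymptotics and numerically. On the angular mode $k$ they found a self-similar solution in the core $r\lesssim t^{-1/2}$ and a vorticity profile of size $r^{\sqrt{k^2+8}}$ outside it. They also found that the far field, and averages against test functions, decay like $t^{-1-\sqrt{k^2+8}}$.

The first rigorous analysis is due to Bedrossian, Coti Zelati and Vicol \cite{BCV}, who stated depletion to order $|k|+2$; see also Ren, Wang, Wei and Zhang \cite{RWWZ}. Ionescu and Jia \cite{IJ} based their analysis on the spectral density function. They bounded it in Gevrey spaces, with the exponent $\sqrt{\varkappa_k^2+8}$, where $\varkappa_k=\min\{|k|,k^\dagger\}$ and the constants depend on the cutoff $k^\dagger$. They also pointed out the gap between their exponent and that of \cite{BCV}. Jia \cite{J} deduced from \cite{IJ} upper bounds of the sizes predicted in \cite{BG}, for each fixed $k$. Depletion also occurs at critical points of shear flows \cite{BoMo,WZZ2}, where optimal bounds were recently obtained by Beekie, Chen and Jia \cite{BCJ}, and at the elliptic points of a dipole, as shown by Dahne and Jia \cite{DJ}.

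To our knowledge, the rigorous results for vortices with $|k|\ge2$ are all upper bounds, and they concern a nondegenerate center. They leave three questions open. What is the true order of depletion? Can it be reached for all $k$ at once, without giving up regularity? Do the predictions of \cite{BG} hold as asymptotic formulas? We answer these questions below.

\subsection{Main equations and assumptions on the background flow}
Let $b(r)=\int_0^1\sigma\,\Omega(\sigma r)\,d\sigma$ be the angular velocity, and let $b_0=b(0)$. The $k$-th angular mode of the linearized equation is
\begin{equation}\label{lin}
\partial_t\omega_k+ikb(r)\omega_k-ik\frac{\Omega'(r)}{r}\psi_k=0,\qquad \Big(\partial_r^2+\frac1r\partial_r-\frac{k^2}{r^2}\Big)\psi_k=\omega_k .
\end{equation}
The modes $k=\pm1$ are explicitly solvable \cite{BG,BCV,IJ}, and negative modes follow by conjugation. We therefore assume $k\ge2$ throughout. With $v=\log r$, set
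\[
B(v)=b(r),\quad \beta=-B',\quad Q(v)=-r\Omega'(r),\quad \kappa=Q/\beta,\quad g=r^2\omega_k,\quad \K=(k^2-\partial_v^2)^{-1}.
\]
Then $\beta'+2\beta=Q$ and $\psi_k=-\K g$, and \eqref{lin} becomes
\begin{equation}\label{evol}
\partial_tg+ikLg=0,\qquad Lg=Bg-Q\K g,\qquad g|_{t=0}=g_0 .
\end{equation}
Under the following assumption $L$ is bounded on $L^2(\R)$.

\begin{assumption}\label{ass}
The function $\Omega$ is smooth on $(0,\infty)$, $\Omega'<0$, and $\Omega(\infty)=0$. There are $m,\nu,c_0,C_*>0$, $p>2$ and $s\ge1$ such that, for all $j\ge0$,
\begin{align*}
\big|\partial_v^j\big(e^{-mv}Q-m(m+2)c_0\big)\big|&\le C_*^{j+1}(j!)^se^{\nu v}&&\text{for }v\le0,\\
|\partial_v^jQ|&\le C_*^{j+1}(j!)^se^{-pv}&&\text{for }v\ge0 .
\end{align*}
\end{assumption}

Thus $b(r)=b_0-c_0r^m+o(r^m)$ at the center. The vortices of \cite{IJ,J} satisfy the assumption with $m=\nu=s=2$ and $p=6$. The Gaussian vortex satisfies it with $m=\nu=2$, $s=1$ and every $p$.

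For $z\notin\R$, let $\Pi_z\in H^1(\R)$ solve the Rayleigh equation
\begin{equation}\label{ray}
(k^2-\partial_v^2)\Pi_z-\frac{Q}{B-z}\Pi_z=\frac{g_0}{B-z}.
\end{equation}
The profile of the spectral density function, as defined in \cite{IJ}, is
\begin{equation}\label{sdf}
\Theta_k(x,w)=i\big[\Pi_{B(w)+i0}-\Pi_{B(w)-i0}\big](w+x).
\end{equation}

\subsection{Main results}
We write $v_+=\max\{v,0\}$, $v_-=\min\{v,0\}\le0$ and $d(x)=\min\{|x|,1\}$. The relevant exponents are
\[
\mu=\sqrt{k^2+m(m+2)},\qquad \alpha=\frac{\mu-k}{m},\qquad \alpha'=\frac{\mu+k}{m}.
\]
Since $k\ge2$, we have $0<\alpha<1$ and $\mu>m+1$. Also $m\alpha\alpha'=m+2$. Define
\[
I(x,w)=B(w)-B(w+x),\quad V(x,w)=\frac{Q(w+x)}{I(x,w)},\quad \varpi(x,w)=e^{-k|x|-(\mu-k)\min\{x_+,\,-w_-\}} .
\]

Regularity is measured by $\|u\|_\mm=\|\mm\widehat u\|_{L^2}$. Here $\mm\ge1$ is any weight satisfying
\begin{equation}\label{mod}
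\mm(\xi+\xi')\le C_\mm\,\mm(\xi)\,e^{\delta_0|\xi'|^{1/s}},
\end{equation}
and $\delta_0>0$ depends only on $\Omega$. For example, one can take $\mm=\langle k,\xi\rangle^\sigma e^{\delta\langle k,\xi\rangle^{1/s}}$ with $\sigma\ge0$ and $0\le\delta<\delta_0$, and then $C_\mm$ does not depend on $k$. We localize with the windows $\chi_y(v)=\pi^{-1/4}e^{-(v-y)^2/2}$.

Decay is measured by the weights
\[
W_\gamma(v)=\begin{cases}
e^{kv}(1+e^{-v})^{k-\gamma},& k\le\gamma\le m+\mu,\\
e^{\gamma v},&|\gamma|\le k,\\
e^{-kv}(1+e^{v})^{k+\gamma},& -k-p\le\gamma\le-k .
\end{cases}
\]
So $W_\gamma\approx e^{\gamma v}$ on the half-line where $\gamma v\le0$. Given a decomposition $g_0=G+Q\K h$ with $G,h\in L^2$, put
\[
\mathcal M_\gamma(y)=\Big\|\frac{\chi_yG}{W_\gamma}\Big\|_\mm+\Big\|\frac{\chi_yh}{W_\gamma}\Big\|_\mm,\qquad
\mathcal N_\gamma=\sup_y\mathcal M_\gamma(y)+\int_\R\theta_\gamma(y)\mathcal M_\gamma(y)\,dy,
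\]
where $\theta_\gamma=1$ if $\gamma>0$ and $\theta_\gamma(y)=e^{-(p-2)y_+}$ if $\gamma\le0$. The term $Q\K h$ absorbs the leading Taylor coefficient of smooth data, as in \cite{BCV,IJ}.

\begin{theorem}\label{T1}
Suppose that Assumption \ref{ass} holds. The constants below depend only on $\Omega$ and $C_\mm$; in particular they are independent of $k\ge2$ and $\gamma$.

(i) {\it The kernel.} For each $w$ there is a unique $E(\cdot,w)\in H^1(\R)$ with $E(0,w)=1$ and $(k^2-\partial_x^2+V)E=0$ for $x\ne0$. It satisfies, with $n=i+j$,
\begin{equation}\label{Ebd}
E(x,w)\approx\varpi(x,w),\qquad |\partial_x^i\partial_w^jE(x,w)|\le C^{n+1}\Big(k+\frac{n^s}{d(x)}\Big)^in^{sj}\,\varpi(x,w).
\end{equation}
There is a real function $a(w)$, with $a^2+\pi^2\kappa^2\approx k^2$, such that
\begin{equation}\label{Eeq}
(k^2-\partial_x^2)E+\PV(VE)=a(w)\delta(x).
\end{equation}

(ii) {\it Factorization.} The operator
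\[
Ng(w)=a(w)g(w)-Q(w)\,\PV\int_\R\frac{E(x,w)}{I(x,w)}g(w+x)\,dx
\]
is bounded on $L^2$. For $g_0\in L^2$, set
\[
A=\frac{Ng_0}{a^2+\pi^2\kappa^2},\qquad g_\infty=\frac{Ng_0}{a-i\pi\kappa}.
\]
Then
\begin{equation}\label{rep}
\Theta_k(x,w)=-\frac{2\pi}{\beta(w)}A(w)E(x,w),\qquad
\psi_k(t,e^v)=-\int_\R e^{-ikB(w)t}A(w)E(v-w,w)\,dw .
\end{equation}
More precisely, the limits in \eqref{sdf} exist for $g_0\in H^1$, and the first identity extends $\Theta_k$ to $g_0\in L^2$ by continuity.

(iii) {\it Bounds.} For $-k-p\le\gamma\le m+\mu$, $z\in\R$, $x\ne0$ and $i\in\{0,1\}$,
\begin{gather}
k\Big\|\frac{\chi_zA}{W_\gamma}\Big\|_\mm+\Big\|\frac{\chi_zg_\infty}{W_\gamma}\Big\|_\mm\lesssim\mathcal N_\gamma,\label{Abd}\\
\Big\|\frac{\chi_z\beta}{W_\gamma}\,\partial_x^i\Theta_k(x,\cdot)\Big\|_\mm\lesssim k^{-1}\big(k+|\log d(x)|\big)^i\,\varpi(x,z)\,\mathcal N_\gamma .\label{Thbd}
\end{gather}
\end{theorem}

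In the next two theorems $k$ is fixed. Let $\mathcal S_\gamma$ be the class of smooth functions $u$ with $|\partial_v^ju|\lesssim_je^{\gamma v_--(k+p)v_+}$ for all $j$. We call $g_0$ \emph{regular} if $g_0=G+Q\K h$ with $G,h\in\mathcal S_\gamma$ for some $\gamma>m+\mu$. Regular data belong to $\mathcal S_{m+k}$.

By Lemma \ref{limit} below, there is a unique function $\varphi_0$ with
\begin{equation}\label{phi0}
\Big(k^2-\partial_v^2+\frac{Q}{b_0-B}\Big)\varphi_0=0,\qquad \lim_{v\to-\infty}e^{\mu v}\varphi_0=1,\qquad \lim_{v\to\infty}\varphi_0=0 .
\end{equation}
It is positive, and the limit $\varphi_\infty=\lim_{v\to\infty}e^{kv}\varphi_0$ exists and is positive. For regular data we define
\begin{equation}\label{Zdef}
Z=\frac{(m+2)c_0\,\Gamma(\alpha')}{\Gamma(1-\alpha)\Gamma(\lambda)}\int_\R\varphi_0\Big(h-\frac{G}{b_0-B}\Big)dv,\qquad \lambda=1+\frac{2\mu}{m},
\end{equation}
where $\Gamma$ is Euler's function. This linear functional is not zero. For instance, $Z<0$ for every nonzero $g_0\ge0$ in $C_c^\infty(\R)$.

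\begin{theorem}\label{T2}
Suppose that Assumption \ref{ass} holds and that $g_0\in\mathcal S_\gamma$ for some $\gamma>0$.

(i) {\it Scattering.} For every $r>0$, the limit $\omega_\infty(r)=\lim_{t\to\infty}e^{ikb(r)t}\omega_k(t,r)$ exists and equals $r^{-2}g_\infty(\log r)$.

(ii) {\it The exact order of depletion.} If $g_0$ is regular, then
\begin{equation}\label{depl}
\omega_\infty(r)=\big(e^{i\pi\alpha}Z+o(1)\big)\,r^{\mu+m-2}\qquad\text{as }r\to0 .
\end{equation}

(iii) {\it Data that vanish more slowly.} If $\gamma<m+\mu$ and $r^{2-\gamma}\omega_k(0,r)\to\sigma$ as $r\to0$, then
\begin{equation}\label{symb}
r^{2-\gamma}\omega_\infty(r)\to e^{i\pi\alpha}\,\mathfrak s(\gamma)\,\sigma,\qquad
\mathfrak s(\gamma)=\frac{\Gamma(\frac{k+\gamma}{m})\,\Gamma(1+\frac{\mu-\gamma}{m})}{\Gamma(\frac{\mu+\gamma}{m})\,\Gamma(1+\frac{k-\gamma}{m})}.
\end{equation}
In this range $\mathfrak s(\gamma)=0$ if and only if $\gamma=m+k$.
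\end{theorem}

Let $M(\cdot,\cdot,\cdot)$ denote Kummer's function. Set $q=1+2k/m$ and $\tau=-ikc_0t$, and take principal powers.

\begin{theorem}\label{T3}
Suppose that Assumption \ref{ass} holds and that $g_0$ is regular.

(i) {\it The core.} For $t\ge1$ and $r\le1$,
\begin{equation}\label{damp}
|\psi_k(t,r)|\lesssim r^kt^{-1-\alpha}(1+tr^m)^{\alpha-1}.
\end{equation}
As $t\to\infty$, uniformly for $tr^m$ in bounded sets,
\begin{equation}\label{corepsi}
e^{ikb_0t}\psi_k(t,r)=-\frac{Z\,\Gamma(\alpha')}{m^2\Gamma(q)}\,\frac{r^k}{\tau^{1+\alpha}}\,M(\alpha',q,-\tau r^m)+o(r^kt^{-1-\alpha}).
\end{equation}
As $t\to\infty$ and $r\to0$, with no relation between $t$ and $r$,
\begin{equation}\label{coreom}
e^{ikb(r)t}\omega_k(t,r)=\frac{Z\,\Gamma(1+\alpha')}{\Gamma(q)}\,\frac{r^{k+m-2}}{\tau^{\alpha}}\,M(-\alpha,q,\tau r^m)+o\big(r^{\mu+m-2}+r^{k+m-2}t^{-\alpha}\big).
\end{equation}

(ii) {\it Averages and the far field.} Let $Y=Z\,\Gamma(\alpha')/(m^2\Gamma(1-\alpha))$. If $k+p/2>\lambda$, and $u=\K h_1$ with $h_1\in\mathcal S_\gamma$ for some $\gamma>\mu$, then as $t\to\infty$
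\begin{equation}\label{weak}
\int_0^\infty\omega_k(t,r)\,u(\log r)\,r\,dr=e^{-ikb_0t}\tau^{-\lambda}\Big(Y\int_\R\varphi_0h_1\,dv+o(1)\Big).
\end{equation}
If $p/2>\lambda$, then as $t\to\infty$
\begin{equation}\label{far}
\lim_{r\to\infty}r^k\psi_k(t,r)=-e^{-ikb_0t}\tau^{-\lambda}\big(Y\varphi_\infty+o(1)\big).
\end{equation}
\end{theorem}

\subsection{Remarks on the main theorems}

(i) Take $m=s=2$ and $p=6$. The two choices $\gamma=2+\sqrt{\varkappa_k^2+8}$ and $\gamma=-6-\varkappa_k$ in \eqref{Thbd} give the decay and the Gevrey regularity in $w$ found in \cite[Theorem 1.4]{IJ}. The regularity in $x$ is carried by $E$ alone and is described by \eqref{Ebd}.

Theorem \ref{T1} allows $\gamma=2+\sqrt{k^2+8}$ for every $k$, with uniform constants and with the same Fourier weight $\mm$ for the data and the solution. So the cutoff $k^\dagger$, and the trade-off between decay and regularity discussed in \cite[Section 1.4]{IJ}, can both be avoided. For this we divide by $W_\gamma$ before taking the norm, instead of freezing the weight on each window. The function $\varpi$ is optimal by \eqref{Ebd}, and the endpoint $\gamma=m+\mu$ is optimal by \eqref{depl}.

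(ii) Let $m=\nu=2$. Then the $k$-th mode of any Schwartz function on $\R^2$ is regular. Indeed, $g_0=\sigma e^{(k+2)v}+O(e^{(k+4)v})$, with all derivatives. Take $\K h=\sigma e^{kv}\Phi(v)/(8c_0)$, where $\Phi$ is a smooth cutoff equal to $1$ for $v\le0$ and to $0$ for $v\ge1$. Then $G\in\mathcal S_{k+4}$, and $k+4>2+\mu$.

Hence, for smooth data outside a hyperplane, $|\omega_\infty(r)|\approx r^{\sqrt{k^2+8}}$ near $r=0$. The depletion estimate in \cite[Theorem 1.1]{BCV} (we refer to the arXiv version) would give, by Fatou's lemma, $r^{-k-2+\delta}\omega_\infty\in L^2((0,1),dr/r)$ for all small $\delta>0$. By \eqref{depl}, that estimate cannot hold as stated for any $k\ge2$. It fails already for the Gaussian vortex and a nonnegative bump supported away from the origin.

(iii) For $m=2$, Theorem \ref{T3} establishes the laws of \cite{BG}, and it shows that the rate $t^{-1-\sqrt{k^2+8}}$ proved in \cite{J} is attained. In this case the test function in \eqref{weak} may be the $k$-th mode of any Schwartz function, and the condition $k+p/2>\lambda$ holds whenever $p\ge6$. For $k=2$, the coefficient of $r^2$ in $\omega_2(t,r)$ at the origin decays exactly like $t^{1-\sqrt3}$ when $Z\ne0$.

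(iv) Smooth data correspond to $\gamma=k+2$ in \eqref{symb}. If $m>2$, then $\mathfrak s(k+2)\neq0$, so $\omega_\infty$ vanishes only to the same order $r^k$ as the data. Depletion of general smooth data thus depends on the center being nondegenerate. Regular data are still depleted when $m>2$, by \eqref{depl}.

(v) All our results are linear, and the nonlinear problem remains open. The error terms in Theorems \ref{T2} and \ref{T3} are not claimed to be uniform in $k$. We also do not revisit the time-dependent Gevrey bounds of \cite[Theorem 1.5]{IJ}.

\subsection{Main ideas of proof}
It was observed in \cite{IJ} that the spectral density function is generated by a source at the critical layer. We normalize the corresponding homogeneous solution to equal $1$ there, and this gives $E$. A classical substitution, taken from \cite{BDL} and used in \cite[Section 4]{IJ}, shows that the Rayleigh operator is coercive on functions vanishing at the critical layer. Coercivity gives the positivity of $E$ and the inequality \eqref{key}. After division by $E$, the weighted bounds and the bounds on derivatives in $w$ all follow from \eqref{key} by integration against a positive kernel. This replaces the contradiction and commutator arguments of \cite{IJ}. Near the center the problem converges to a scale-invariant one, which we solve by the Mellin transform.

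Representation formulas built on homogeneous solutions, with denominators like $a^2+\pi^2\kappa^2$, go back to Wei, Zhang and Zhao \cite{WZZ1} and were developed for vortices in \cite{BCV}. The map $g_0\mapsto g_\infty$ is a wave operator of the kind used in \cite{WZZ3,LWZ,MZ}. The self-similar profile for $m=2$ is due to \cite{BG}.

\subsection{Organization of the paper}
Section \ref{s:pre} contains preliminaries. We estimate $E$ in Section \ref{s:E} and the operator $N$ in Section \ref{s:N}. The factorization is proved in Section \ref{s:lap}, and the limit problem is solved in Section \ref{s:model}. The three theorems are proved in Section \ref{s:main}.

\section{Preliminaries on Gevrey bounds and the background flow}\label{s:pre}

\subsection{Notation}
In Sections \ref{s:pre}--\ref{s:N} all constants are independent of $k$. Let $F$ be a function of $w$, possibly depending on parameters such as $x$. We write
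\[
F\prec\rho\qquad\text{if}\qquad|\partial_w^jF|\le C^{j+1}(j!)^s\rho\quad\text{for all }j\ge0,
\]
with $C$ depending only on $\Omega$. This relation is preserved by sums, by products, by $\partial_w$ and by integration in a parameter. Since $\binom ji(i!)^s((j-i)!)^s\le(j!)^s$, induction gives
\begin{equation}\label{rec}
e_j\le\sum_{i=1}^j\binom jiC^i(i!)^se_{j-i}\quad(j\ge1)\qquad\Longrightarrow\qquad e_j\le(2C)^j(j!)^se_0 .
\end{equation}
Differentiating $F\cdot(1/F)=1$ and using \eqref{rec}, we see that $F\prec|F|$ implies $1/F\prec1/|F|$. Cauchy's estimates give $\chi_y\prec e^{-(w-y)^2/4}$.

\begin{lemma}\label{mult}
If $F\prec\rho$ and $\delta_0$ is small enough, then $\|Fu\|_\mm\lesssim\|\rho\|_{L^1}\|u\|_\mm$.
\end{lemma}

\begin{proof}
We have $|\xi|^j|\widehat F(\xi)|\le C^{j+1}(j!)^s\|\rho\|_{L^1}$. Let $j$ be the integer part of $(|\xi|/eC)^{1/s}$. This gives $|\widehat F(\xi)|\lesssim e^{-2\delta_0|\xi|^{1/s}}\|\rho\|_{L^1}$. Now use \eqref{mod} and Young's inequality.
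\end{proof}

The lemma is applied with finitely many values of $C$, and this fixes $\delta_0$.

\subsection{Bounds on the potential}
Let $\eta=\min\{1,m,\nu,p-2\}$, and define
\[
V_*(x)=\frac{m(m+2)e^{mx}}{e^{mx}-1},\quad V^0_w(x)=m(m+2)\mathbf 1_{\{0<x<-w\}},\quad \rho(x,w)=\frac{e^{-\eta|x|}+e^{-\eta|w+x|}}{d(x)} .
\]

\begin{lemma}\label{back}
Write $v=w+x$.

(a) We have $\beta\prec\beta\approx e^{mw_--2w_+}$, $Q\prec e^{mw_--pw_+}$ and $\kappa\prec e^{-\eta w_+}$. For $w\le0$, $e^{-mw}\beta-mc_0\prec e^{\eta w}$. Moreover,
\[
I\prec|I|\approx d(x)\,e^{m(\max\{v,w\})_--2(\min\{v,w\})_+}.
\]

(b) We have $|V-V^0_w|\lesssim\rho$ and $\partial_wV\prec\rho$. If $\max\{v,w\}\ge0$, then $V\prec e^{-\eta|v|}/d$. If $\max\{v,w\}\le0$, then $V-V_*\prec e^{\eta\max\{v,w\}}|V_*|$.

(c) For $|x|\le1$, we have $x\beta(w)/I-1\prec|x|$ and $xV-\kappa(w)\prec|x|e^{-\eta w_+}$.

(d) For all $i,j\ge0$, we have $|\partial_x^i\partial_w^jV|\le C^{i+j+1}((i+j)!)^sd^{-1-i}$.
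\end{lemma}

\begin{proof}
Part (a) follows from Assumption \ref{ass}, the positivity of $Q$, and the formulas
\[
\beta(w)=\int_0^\infty e^{-2y}Q(w-y)\,dy,\qquad I(x,w)=\int_0^x\beta(w+y)\,dy .
\]

By (a),
\[
V\prec d^{-1}e^{-pv_++2w_+}\quad(x>0),\qquad V\prec d^{-1}e^{-m(w_--v_-)-(p-2)v_+}\quad(x<0).
\]
These bounds give $V\prec e^{-\eta|v|}/d$ when $\max\{v,w\}\ge0$, and $V\prec e^{-m|x|}/d$ when $v<w\le0$. When $\max\{v,w\}\le0$, we have
\[
Q(v)=m(m+2)c_0e^{mv}(1+\epsilon_1),\qquad I=c_0e^{mw}(e^{mx}-1)(1+\epsilon_2),
\]
with $\epsilon_1,\epsilon_2\prec e^{\eta\max\{v,w\}}$ and $1+\epsilon_2\approx1$. This gives the bound on $V-V_*$. Since $V_*$ does not depend on $w$, and $|V_*-m(m+2)|\lesssim e^{-mx}/d$ for $x>0$, part (b) follows.

For (c), use $I/x=\int_0^1\beta(w+\sigma x)\,d\sigma$ and apply the fundamental theorem of calculus to $\beta$ and $Q$.

For (d), note that $\partial_x^i\partial_w^jI=\beta^{(i+j-1)}(v)$ for $i\ge1$, and that $Q(v)\prec\beta(v)\lesssim|I|/d$. Now apply the product and reciprocal rules to the derivatives $\partial_w$ and $d\,\partial_x$, with $d$ frozen at the point considered.
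\end{proof}

\section{Bounds on the generalized eigenfunctions}\label{s:E}

Let $H^1_\circ=\{u\in H^1(\R):u(0)=0\}$. The space $C_c^\infty(\R\setminus\{0\})$ is dense in $H^1_\circ$. In this section $U$ and $\widetilde U$ denote any of the potentials $V(\cdot,w)$, $V_*$ and $V_w^0$. For $V^0_w$ we allow $w=-\infty$, and $V^0_0=0$. All these potentials are $O(1/d)$.

\begin{lemma}\label{coer}
For $u\in H^1_\circ$,
\begin{equation}\label{en}
\mathfrak e(u):=\int_\R|u'|^2+(k^2+U)|u|^2\,dx\gtrsim\int_\R|u'|^2+k^2|u|^2\,dx .
\end{equation}
There is a unique $E_U\in H^1(\R)$ with $E_U(0)=1$ and $(k^2-\partial_x^2+U)E_U=0$ for $x\ne0$. It is positive, and
\begin{equation}\label{key}
E_U(y)^2\,\Big|\int_0^yE_U^{-2}\,dx\Big|\lesssim\min\{|y|,1/k\}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{en} is clear for $V^0_w\ge0$. For $U=V$, the function $f=e^xI(x,w)$ solves $f''=(1+U)f$, because $\beta'+2\beta=Q$. For $U=V_*$, the same is true of $f=e^x(e^{mx}-1)$. In both cases $f$ vanishes only at $0$. Hence, for $u\in C_c^\infty(\R\setminus\{0\})$,
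\[
\mathfrak e(u)=\int f^2|(u/f)'|^2+(k^2-1)\|u\|_{L^2}^2\ge\tfrac34k^2\|u\|_{L^2}^2 .
\]
Hardy's inequality gives $\int|u|^2/d\le\|u\|_{L^2}^2+2\|u\|_{L^2}\|u'\|_{L^2}$, and therefore $\mathfrak e(u)\ge\frac12\|u'\|_{L^2}^2-C\|u\|_{L^2}^2$. The two lower bounds imply \eqref{en}.

By Hardy's inequality, $Ue^{-k|x|}$ is a bounded functional on $H^1_\circ$. The Lax--Milgram theorem then gives a unique $E=E_U\in e^{-k|x|}+H^1_\circ$, which is real. Suppose that $E(x_0)=0$ for some $x_0>0$. Then $E\mathbf 1_{x>x_0}\in H^1_\circ$ has zero energy, so it vanishes. By uniqueness for the ODE, $E=0$ on $(0,\infty)$, which contradicts $E(0)=1$. The case $x_0<0$ is the same.

For $y>0$, let $J=\int_0^yE^{-2}$ and $u(x)=\mathbf 1_{x>0}E(x)\int_0^{\min\{x,y\}}E^{-2}$. Then $u\in H^1_\circ$, and $(k^2-\partial_x^2+U)u=\delta(x-y)/E(y)$ away from $0$. Hence $\mathfrak e(u)=u(y)/E(y)=J$. By \eqref{en},
\[
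E(y)^2J^2=u(y)^2\le\min\{y,1/k\}\int|u'|^2+k^2u^2\lesssim\min\{y,1/k\}\,J .
\]
This proves \eqref{key} for $y>0$. The proof for $y<0$ is the same.
\end{proof}

Let $E=E_U$ and $\widetilde E=E_{\widetilde U}$. For $xy>0$, let $x\wedge y$ be whichever of $x,y$ is closer to $0$, and define
\[
T(x,y)=E(y)\widetilde E(y)\,\Big|\int_0^{x\wedge y}\frac{dz}{E(z)\widetilde E(z)}\Big| .
\]
Set $T=0$ for $xy<0$. By \eqref{key} and the Cauchy--Schwarz inequality, $T(x,y)\lesssim d(y)$.

The Wronskian $E'\widetilde E-E\widetilde E'$ vanishes at $\pm\infty$ and has derivative $(U-\widetilde U)E\widetilde E$. Integrating twice, we get
\begin{equation}\label{comp}
\log\frac{E(x)}{\widetilde E(x)}=-\int_\R T(x,y)\,(U-\widetilde U)(y)\,dy .
\end{equation}
Similarly, suppose that $u\in H^1_\circ$ solves $(k^2-\partial_x^2+U)u=-F$ for $x\neq0$, with $|F|\lesssim E/d$. Then, taking $\widetilde E=E$ in the definition of $T$,
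\begin{equation}\label{green}
\frac{u(x)}{E(x)}=-\int_\R T(x,y)\frac{F(y)}{E(y)}\,dy .
\end{equation}

From now on we write $E=E_{V(\cdot,w)}$ and $E_*=E_{V_*}$.

\begin{proposition}\label{Eprop}
The bounds \eqref{Ebd} hold, and $E_*\approx e^{-k|x|-(\mu-k)x_+}$. Moreover,
\begin{gather}
E\prec\varpi,\qquad \partial_xE\prec(k+|\log d|)\,\varpi,\label{E1}\\
e^{k|x|}E-1\prec|x|\log(2/|x|)\qquad\text{for }0<|x|\le1.\label{E2}
\end{gather}
The bound \eqref{E2} also holds for $E_*$.
\end{proposition}

\begin{proof}
{\bf Step 1: two-sided bounds.} Let $E^0$ be the solution for $V^0_w$. It equals $e^{-k|x|}$ if $x<0$ or $w\ge0$. If $w<0$, then on $x>0$ it is a multiple of the function equal to
\[
\cosh\mu(-w-x)+\tfrac k\mu\sinh\mu(-w-x)\ \text{ for }x\le-w,\qquad e^{-k(x+w)}\ \text{ for }x\ge-w .
\]
So $E^0\approx\varpi$. By \eqref{comp} and Lemma \ref{back}(b),
\[
|\log(E/E^0)|\lesssim\int d(y)\rho(y,w)\,dy\lesssim1 .
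\]
Comparing $V_*$ with $V^0_{-\infty}$ gives the bound on $E_*$ in the same way.

It follows that $E_U(y)\lesssim e^{-k|y-x|}E_U(x)$ whenever $xy>0$ and $|y|\ge|x|$. For such $x,y$ we have $T(x,y)=T(x,x)\,E_UE_{\widetilde U}(y)/E_UE_{\widetilde U}(x)$. Therefore, for every pair of potentials,
\begin{equation}\label{Tbd}
T(x,y)\lesssim\min\{|x|,|y|,1\}\,e^{-2k(|y|-|x|)_+}.
\end{equation}
In particular, $\int T(x,y)\,dy/d(y)\lesssim|x|\log(2/|x|)$ for $|x|\le1$. Taking $\widetilde U=0$ in \eqref{comp} gives \eqref{E2} without derivatives, for both $E$ and $E_*$.

{\bf Step 2: derivatives in $w$.} Since $V\prec1/d$, the Lax--Milgram problem depends smoothly on $w$. Hence $w\mapsto E(\cdot,w)$ is smooth with values in $H^1$. For $j\ge1$, the function $E_j=\partial_w^jE$ lies in $H^1_\circ$ and solves
\[
(k^2-\partial_x^2+V)E_j=-\sum_{i=1}^j\binom ji\,\partial_w^iV\,E_{j-i}.
\]
Let $e_j=\sup_x|E_j|/E$. By \eqref{green} and the bound $\partial_wV\prec\rho$, these numbers satisfy the recursion in \eqref{rec}. So $E\prec\varpi$. Inserting this bound back into \eqref{green}, and using \eqref{Tbd}, proves \eqref{E2}.

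{\bf Step 3: derivatives in $x$.} The equation gives $\partial_x^2E\prec(k^2+1/d)\varpi$. On an interval of length $\frac12\min\{d(x),1/k\}$ centered at $x$, the function $\varpi$ varies by a bounded factor. Interpolation on this interval gives $\partial_xE\prec(k+1/d)\varpi$. For $|x|\le1/k$, we integrate the bound on $\partial_x^2E$ starting from $\pm1/k$. This completes the proof of \eqref{E1}. It also proves \eqref{Ebd} for $i\le1$.

We prove \eqref{Ebd} for $i\ge2$, with a constant $C_1$, by induction on $n$. Put $\ell=k+n^s/d$, and expand
\[
\partial_x^i\partial_w^jE=\partial_x^{i-2}\partial_w^j\big[(k^2+V)E\big].
\]
Consider the term in which $\partial_x^{i'}\partial_w^{j'}$ falls on $k^2+V$, and let $l=i'+j'$. Its binomial coefficient is at most $\binom nl$, and $\binom nl(l!)^s\le n^{sl}$. By Lemma \ref{back}(d), this term is bounded by
\[
C^{l+1}\ell^{2+i'}n^{sj'}\cdot C_1^{n-1-l}\ell^{i-2-i'}n^{s(j-j')}\varpi .
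\]
Finally, $\sum_l(l+1)C^{l+1}C_1^{n-1-l}\le C_1^{n+1}$ if $C_1$ is large.
\end{proof}

\begin{lemma}\label{alem}
The identity \eqref{Eeq} holds, with
\begin{equation}\label{aform}
a(w)=2k+\PV\int_\R VEe^{-k|x|}\,dx,\qquad a-2k\prec e^{-\eta w_+}.
\end{equation}
Moreover, $a^2+\pi^2\kappa^2\approx k^2$, $(a^2+\pi^2\kappa^2)^{-1}\prec k^{-2}$ and $(a-i\pi\kappa)^{-1}\prec k^{-1}$.
\end{lemma}

\begin{proof}
The left side of \eqref{Eeq} belongs to $H^{-1}$ and is supported at $0$, so it is a multiple of $\delta$. Pairing it with $e^{-k|x|}$ gives the formula for $a$.

On $|x|\le1$, subtract the odd function $\kappa e^{-2k|x|}/x$ from the integrand. By Lemma \ref{back}(c) and \eqref{E2}, what remains is $\prec e^{-\eta w_+}\log(2/|x|)$. On $|x|\ge1$, the integrand is $\prec e^{-\eta w_+}e^{-3|x|}$, by Lemma \ref{back}(b) and \eqref{E1}. This proves \eqref{aform}.

Consequently $a\ge k$, unless both $k$ and $w$ are bounded above by a constant. In that remaining case $\kappa(w)\gtrsim1$, since $\kappa$ is positive and tends to $m+2$ at $-\infty$. So $a^2+\pi^2\kappa^2\approx k^2$, and the reciprocal rule gives the last two bounds.
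\end{proof}

The same argument gives \eqref{Eeq} and the formula in \eqref{aform} for $V_*$ and $E_*$, with a real constant $a_*$ in place of $a(w)$.

\section{Bounds on the amplitude}\label{s:N}

\begin{proposition}\label{Nprop}
The operator $N$ is bounded on $L^2$, and for $h\in L^2$
\begin{equation}\label{NQ}
N(Q\K h)(w)=Q(w)\int_\R E(x,w)h(w+x)\,dx .
\end{equation}
If $F\prec1$ and $-k-p\le\gamma\le m+\mu$, then $\sup_z\|\chi_zF\,Ng_0/W_\gamma\|_\mm\lesssim k\,\mathcal N_\gamma$.
\end{proposition}

\begin{proof}
{\bf Step 1: the conjugated kernel.} Write $W_\gamma=e^{\bar\gamma v}\vartheta$, where $\bar\gamma$ is the point of $[-k,k]$ closest to $\gamma$. The factor $\vartheta$ is a power of $1+e^{\pm v}$ whose exponent is bounded independently of $k$, so $\vartheta\prec\vartheta$. With $v=w+x$, define
\[
\mathcal R(x,w)=\frac{W_\gamma(v)}{W_\gamma(w)}=e^{\bar\gamma x}\frac{\vartheta(v)}{\vartheta(w)},\qquad P(x,w)=\frac{Q(w)}{I(x,w)}E(x,w)\mathcal R(x,w).
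\]
Then $\mathcal R\prec\mathcal R$, because the large exponent $\bar\gamma$ appears only in a factor that does not depend on $w$. We have
\[
W_\gamma^{-1}N(W_\gamma u)=au-\PV\int P(x,w)u(w+x)\,dx .
\]

For $x\ge1$, Lemma \ref{back}(a) and \eqref{E1} give
\[
P\prec e^{-kx-(m+\mu-k)(v_--w_-)}\,\mathcal R .
\]
The right side is $O(1)$ for all $\gamma\le m+\mu$. If $\gamma\le0$, then $\mathcal R\lesssim1$ and the right side is $O(e^{-|x|})$.

For $x\le-1$, we get
\[
P\prec e^{-k|x|-pw_++2v_+}\,\mathcal R .
\]
If $\gamma\ge0$, then $\mathcal R\lesssim1$ and the right side is $O(e^{-|x|})$. If $\gamma\le0$, then $\mathcal R\lesssim e^{k|x|+p(w_+-v_+)}$ and the right side is $O(e^{-(p-2)v_+})$.

For $|x|\le1$, we factor
\[
P=\frac{\kappa(w)}{x}\cdot\frac{x\beta(w)}{I}\cdot e^{k|x|}E\cdot\frac{\vartheta(v)}{\vartheta(w)}\cdot e^{\bar\gamma x-k|x|}.
\]
The last factor does not depend on $w$, lies in $(0,1]$, and differs from $1$ by at most $2k|x|$. By Lemma \ref{back}(c) and \eqref{E2}, it follows that $P-\kappa/x\prec k\log(2/|x|)$.

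Let $\mathsf Hu(w)=\PV\int_{-1}^1u(w+x)\,dx/x$. This is a bounded Fourier multiplier. We have shown that
\begin{equation}\label{split}
W_\gamma^{-1}N(W_\gamma u)=au-\kappa\mathsf Hu-\int P_1(x,w)u(w+x)\,dx,
\end{equation}
where
\[
P_1\prec\rho_1:=k\mathbf 1_{|x|\le1}\log(2/|x|)+e^{-|x|}+\theta_\gamma(w+x).
\]
When $\gamma=0$ the term $\theta_\gamma$ can be omitted. So $N$ is bounded on $L^2$, by Young's inequality.

The identity \eqref{NQ} follows by pairing \eqref{Eeq} with $(\K h)(w+\cdot)$. After conjugation by $W_\gamma$, the kernel in \eqref{NQ} is $PI$. Since $I\prec|I|\lesssim d$, we also have $PI\prec\rho_1$.

{\bf Step 2: localization.} Since $\int\chi_y^2\,dy=1$, we can write $u=\int\chi_yu_y\,dy$ with $u_y=\chi_yu$. For each $x$,
\[
\chi_z(w)F(w)P_1(x,w)\chi_y(w+x)\prec\rho_1(x,w)\,e^{-(w-z)^2/4-(w+x-y)^2/4}.
\]
The integral of the right side in $(x,w)$ is $\lesssim ke^{-|y-z|}+\theta_\gamma(y)$. The norm $\|\cdot\|_\mm$ is translation invariant. So, by Lemma \ref{mult} and Minkowski's inequality, the contribution of $\chi_yu_y$ to the last term of \eqref{split} has localized norm
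\[
\lesssim\big(ke^{-|y-z|}+\theta_\gamma(y)\big)\|u_y\|_\mm .
\]
The same bound holds for the kernel $PI$. It also holds for the term $au$, since $a\prec k$.

For the term $\kappa\mathsf Hu$, write
\[
\mathsf H(\chi_yu_y)=\chi_y\mathsf Hu_y+\int_{-1}^1\frac{\chi_y(w+x)-\chi_y(w)}{x}\,u_y(w+x)\,dx .
\]
The difference quotient is $\prec e^{-(w-y)^2/8}$, so Lemma \ref{mult} applies to both parts. We now take $u=G/W_\gamma$ in \eqref{split} and $u=h/W_\gamma$ for the kernel $PI$, and integrate in $y$.
\end{proof}

\section{The limiting absorption principle and the factorization}\label{s:lap}

From now on, constants may depend on $k$ unless stated otherwise.

\begin{proposition}\label{lap}
Let $g_0\in H^1$. The solution $\Pi_z\in H^1$ of \eqref{ray} exists, is unique, and extends continuously to $z\in(0,b_0)$ from each half-plane. The boundary values $\Pi^\pm=\Pi_{B(w)\pm i0}$ satisfy
\begin{equation}\label{jump}
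(\Pi^+-\Pi^-)(w+x)=\frac{2\pi i}{\beta(w)}A(w)E(x,w),\qquad g_0(w)+Q(w)\Pi^+(w)=g_\infty(w).
\end{equation}
\end{proposition}

\begin{proof}
Near the point where $B=\Re z$, write $(B-z)^{-1}=(B')^{-1}\partial_v\log(B-z)$ and integrate by parts. This shows that multiplication by $(B-z)^{-1}$, as an operator $H^1\to H^{-1}$, extends norm-continuously to $(0,b_0)$ from each side. The limits are
\[
\PV\frac1{B-B(w)}\pm\frac{i\pi}{\beta(w)}\delta(v-w).
\]
Multiplication by $Q/(B-z)$ is compact from $H^1$ to $H^{-1}$ for $z\notin\R$, and hence so are its limits. The operator in \eqref{ray} is therefore Fredholm of index $0$, up to the boundary.

Suppose that $\Pi$ lies in its kernel. Pair the equation with $\overline\Pi$ and take the imaginary part. If $z\notin\R$, this gives $\Pi=0$. If $z=B(w)\pm i0$, it gives $\Pi(w)=0$, and then $\Pi=0$ by Lemma \ref{coer}. So the operator is invertible, and its inverse is continuous in $z$.

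Now pair the equation for $\Pi^\pm$ with $E(\cdot-w,w)$ and use \eqref{Eeq}. We obtain
\[
(a\mp i\pi\kappa)\,\Pi^\pm(w)=J\pm\frac{i\pi g_0(w)}{\beta(w)},\qquad J=-\PV\int\frac{E(x,w)}{I(x,w)}g_0(w+x)\,dx .
\]
Since $Ng_0=ag_0+QJ$, this gives the second identity in \eqref{jump}, and also the first at $x=0$. The difference $\Pi^+-\Pi^-$ belongs to $H^1$ and solves the homogeneous equation away from $w$. By Lemma \ref{coer}, it is a multiple of $E$.
\end{proof}

\begin{proposition}\label{stone}
For $g_0\in L^2$, $t\in\R$ and $z\notin\R$,
\begin{equation}\label{repr}
\K g(t,v)=\int e^{-ikB(w)t}A(w)E(v-w,w)\,dw,\qquad \Pi_z(v)=\int\frac{A(w)E(v-w,w)}{B(w)-z}\,dw .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L$ is bounded and self-adjoint on $X=L^2(\R,dv/Q)\subset L^2$. For $0\ne g\in X$, let $\Pi=\K g$ and $J=\int\overline g\,\Pi=\int|\Pi'|^2+k^2|\Pi|^2>0$. Then
\[
\langle Lg,g\rangle_X=\int\frac BQ|g|^2-J<b_0\|g\|_X^2 .
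\]
The positive function $f=e^vB$ solves $f-f''=(Q/B)f$. As in Lemma \ref{coer}, it follows that $\int(Q/B)|\Pi|^2\le\int|\Pi'|^2+|\Pi|^2<J$. By the Cauchy--Schwarz inequality, $J^2<J\int(B/Q)|g|^2$, that is, $\langle Lg,g\rangle_X>0$. So the spectral measure of $L$ is carried by the open interval $(0,b_0)$.

Let $g_0\in C_c^\infty$. Then $\Pi_z=\K(L-z)^{-1}g_0$, and $g\mapsto\K g(v)$ is a bounded functional on $X$. By Stone's formula and Proposition \ref{lap}, the corresponding spectral measure is $(2\pi i)^{-1}(\Pi_{c+i0}-\Pi_{c-i0})(v)\,dc$. The substitution $c=B(w)$ and \eqref{jump} give \eqref{repr}. By Proposition \ref{Nprop}, both sides of each identity are continuous in $g_0\in L^2$, and the general case follows.
\end{proof}

\section{The explicitly solvable problem at the center}\label{s:model}

Let $C_\sharp=\pi(m+2)/\sin\pi\alpha$.

\begin{lemma}\label{model}
For $-k<\Re\zeta<\mu$,
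\begin{equation}\label{mellin}
\int_\R E_*(x)e^{\zeta x}\,dx=\frac{C_\sharp}{m^2}\,\Xi(\zeta),\qquad
\Xi(\zeta)=\frac{\Gamma(\frac{k+\zeta}m)\,\Gamma(\frac{\mu-\zeta}m)}{\Gamma(1+\frac{\mu+\zeta}m)\,\Gamma(1+\frac{k-\zeta}m)}.
\end{equation}
Moreover,
\begin{equation}\label{consts}
a_*-i\pi(m+2)=C_\sharp e^{-i\pi\alpha},\qquad
C_+:=\lim_{x\to\infty}e^{\mu x}E_*(x)=\frac{C_\sharp\,\Gamma(\alpha')}{m\,\Gamma(1-\alpha)\Gamma(\lambda)},
\end{equation}
and for $-k<\gamma<m+\mu$,
\begin{equation}\label{msymb}
a_*-\PV\int V_*E_*e^{(\gamma-m)x}\,dx=C_\sharp\,\mathfrak s(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Xi$ is holomorphic in the strip $-k<\Re\zeta<\mu$. By Stirling's formula it is $O(|\zeta|^{-2})$ as $|\Im\zeta|\to\infty$, locally uniformly in $\Re\zeta$, and
\[
\xi^2\,\Xi(i\xi)\to m^2e^{-i\pi\alpha}\qquad\text{as }\xi\to+\infty .
\]
Define $\widetilde E(x)=\frac1{2\pi i}\int\Xi(\zeta)e^{-\zeta x}d\zeta$, where the integral is over any vertical line in the strip. Then $\widetilde E$ is real and belongs to $H^1$.

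The functional equation of $\Gamma$ gives
\[
\big(\mu^2-(\zeta+m)^2\big)\,\Xi(\zeta+m)=(k^2-\zeta^2)\,\Xi(\zeta).
\]
The lines $\Re\zeta=0$ and $\Re\zeta=m$ both lie in the strip. So this identity means that $e^{mx}(\mu^2-\partial_x^2)\widetilde E=(k^2-\partial_x^2)\widetilde E$. For $x\ne0$, that is the equation $(k^2-\partial_x^2+V_*)\widetilde E=0$. By Lemma \ref{coer}, $E_*=C\widetilde E$ for some real $C$.

Transforming \eqref{Eeq} for $E_*$, we get
\begin{equation}\label{tr}
C(k^2-\zeta^2)\,\Xi(\zeta)=a_*-\PV\int V_*E_*e^{\zeta x}\,dx .
\end{equation}
The function $V_*E_*-(m+2)\mathbf 1_{|x|\le1}/x$ is integrable. Letting $\zeta=i\xi$ with $\xi\to+\infty$ therefore gives $Cm^2e^{-i\pi\alpha}=a_*-i\pi(m+2)$. Comparing imaginary parts, we find $Cm^2=C_\sharp$.

The value of $C_+$ is obtained by moving the contour past the simple pole at $\zeta=\mu$. Finally, both sides of \eqref{tr} are holomorphic in $-k-m<\Re\zeta<\mu$. Taking $\zeta=\gamma-m$ gives \eqref{msymb}.
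\end{proof}

\begin{lemma}\label{limit}
(a) If $w+x_+\le0$, then $|\log(E(x,w)/E_*(x))|\lesssim e^{\eta(w+x_+)}$. As $w\to-\infty$, we have $a(w)-i\pi\kappa(w)\to C_\sharp e^{-i\pi\alpha}$.

(b) The problem \eqref{phi0} has a unique solution, and $\varphi_0\approx e^{-\mu v_--kv_+}$. For each $v$, we have $e^{-\mu w}E(v-w,w)\to C_+\varphi_0(v)$ as $w\to-\infty$.

(c) The limits $\varphi_\infty$ and $E_\infty(w)=\lim_{v\to\infty}e^{kv}E(v-w,w)$ exist. We have $|\partial_w^jE_\infty|\lesssim_je^{\mu w_-+kw_+}$, and $e^{-\mu w}E_\infty(w)\to C_+\varphi_\infty$ as $w\to-\infty$.
\end{lemma}

\begin{proof}
(a) Let $w\le0$. By Lemma \ref{back}(b), $|V-V_*|(y)$ is bounded by a constant times $e^{\eta(w+y)}/d(y)$ for $y>0$, and by a constant times $e^{\eta w-m|y|}/d(y)$ for $y<0$. The first claim follows from \eqref{comp} and \eqref{Tbd}. Dominated convergence in \eqref{aform}, with the odd part removed as in Lemma \ref{alem}, gives $a(w)\to a_*$. Now use \eqref{consts}.

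(b) For $w\le0$ and $v>w$, we have $e^{-\mu w}E(v-w,w)\approx e^{-\mu v_--kv_+}$. By the ODE, this family of functions of $v$ is precompact in $C^1_{\rm loc}$ as $w\to-\infty$. Every limit $\varphi$ solves the equation in \eqref{phi0} and is comparable to $e^{-\mu v_--kv_+}$. By (a) and \eqref{consts}, it also satisfies $e^{\mu v}\varphi(v)=C_+(1+O(e^{\eta v}))$ for $v\le0$. Two solutions that decay at $+\infty$ have zero Wronskian, so they are proportional. Hence the limit is unique, and it equals $C_+\varphi_0$.

(c) Write $f(v)=E(v-w,w)$. For $v\ge w_++1$, the ODE and Lemma \ref{back}(b) give
\[
(e^{kv}f)'=-e^{2kv}\int_v^\infty e^{-kv'}V(v'-w,w)f(v')\,dv'=O\big(e^{-\eta v}e^{\mu w_-+kw_+}\big).
\]
So $E_\infty$ exists. Moreover, $e^{kv-\mu w}f$ converges as $v\to\infty$ uniformly in $w\le0$, so we may exchange the limits in $v$ and $w$. The bounds on $\partial_w^jE_\infty$ are inherited from \eqref{Ebd}.
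\end{proof}

We shall use three standard facts about Kummer's function \cite[\S\S13.2, 13.4, 13.7]{DLMF}. First,
\begin{equation}\label{k1}
M(c,q,z)=e^zM(q-c,q,-z),\qquad \partial_z\big(z^cM(c,q,z)\big)=cz^{c-1}M(c+1,q,z).
\end{equation}
Second, as $|z|\to\infty$ along the imaginary axis,
\begin{equation}\label{k2}
\frac{M(c,q,z)}{\Gamma(q)}=\frac{e^zz^{c-q}}{\Gamma(c)}\big(1+O(|z|^{-1})\big)+\frac{(-z)^{-c}}{\Gamma(q-c)}\big(1+O(|z|^{-1})\big).
\end{equation}
Third, for $\Re z>0$ and $-c<u_0<0$,
\[
\frac{\Gamma(c)}{\Gamma(q)}M(c,q,-z)=\frac1{2\pi i}\int_{\Re u=u_0}\frac{\Gamma(-u)\Gamma(c+u)}{\Gamma(q+u)}z^u\,du .
\]

\begin{lemma}\label{kum}
For $\Re z>0$ and $y\in\R$,
\[
\int_\R e^{-ze^{mw}}e^{(m+\mu)w}E_*(y-w)\,dw=\frac{C_\sharp\,\Gamma(\alpha')}{m^2\Gamma(q)}\,z^{-1-\alpha}e^{ky}M(\alpha',q,-ze^{my}).
\]
\end{lemma}

\begin{proof}
Insert the inverse transform of \eqref{mellin}, taken on $\Re\zeta=0$. The integral in $w$ equals $\frac1m\Gamma(1+\frac{\mu+\zeta}m)\,z^{-1-(\mu+\zeta)/m}$, and this cancels one factor in the denominator of $\Xi$. The substitution $\zeta=-k-mu$ turns what remains into the Barnes integral above, with $c=\alpha'$ and $u_0=-k/m$.
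\end{proof}

\section{Proof of main theorems}\label{s:main}

\subsection{Proof of Theorem \ref{T1}}
Part (i) is contained in Lemma \ref{coer}, Proposition \ref{Eprop} and Lemma \ref{alem}. Part (ii) follows from Propositions \ref{Nprop}, \ref{lap} and \ref{stone}. The bound \eqref{Abd} is Proposition \ref{Nprop}, applied with $F=k^2/(a^2+\pi^2\kappa^2)$ and with $F=k/(a-i\pi\kappa)$.

To prove \eqref{Thbd}, write
\[
\frac{\chi_z\beta}{W_\gamma}\,\partial_x^i\Theta_k(x,\cdot)=-2\pi\int\big(\chi_z\chi_y\,\partial_x^iE(x,\cdot)\big)\frac{\chi_yA}{W_\gamma}\,dy .
\]
Since $\mu-k<m$, we have $\varpi(x,w)\le e^{m|w-z|}\varpi(x,z)$. The bound now follows from \eqref{E1}, Lemma \ref{mult} and \eqref{Abd}. All constants in these steps are independent of $k$. \qed

\subsection{Oscillatory integrals}
Fix $\Psi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\Psi(\cdot-j)=1$. For $n\in\R$, set
\[
\mathcal I_n[F]=\int\Psi(w-n)e^{-ikB(w)t}F(w)\,dw .
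\]
Suppose that $F$ and its first $J$ derivatives are bounded by $\bar F$ on $[n-1,n+1]$. Since $\beta\prec\beta$, integration by parts gives
\begin{equation}\label{ibp}
|\mathcal I_n[F]|\lesssim_J\bar F\,(1+t\beta(n))^{-J}.
\end{equation}
Define $w_t$ by $kc_0te^{mw_t}=1$. Sums over $n$ below run over $n\in w_t+\Z$. As $t\to\infty$, we have $kt(b_0-B(w_t+w))\to e^{mw}$, locally uniformly in $w$.

\begin{lemma}\label{osc}
Suppose that $|\partial^jF|\lesssim_je^{m\lambda w_--2\lambda'w_+}$ for all $j$, where $\lambda'>\lambda$. Suppose also that $e^{-m\lambda w}F\to F_0$ as $w\to-\infty$. Then, as $t\to\infty$,
\[
\int e^{-ikB(w)t}F\,dw=\frac{\Gamma(\lambda)}{m}\big(F_0+o(1)\big)e^{-ikb_0t}\tau^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Use \eqref{ibp} with $J>\lambda'$. The terms with $n\ge0$ sum to $o(t^{-\lambda})$. For $n=w_t+j\le0$, we have $t^\lambda|\mathcal I_n|\lesssim e^{m\lambda j}(1+e^{mj})^{-J}$, which is summable in $j$. For fixed $j$,
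\[
e^{ikb_0t}(kc_0t)^\lambda\,\mathcal I_{w_t+j}\to F_0\int\Psi(w-j)e^{ie^{mw}}e^{m\lambda w}\,dw .
\]
The same summable bound holds for these last integrals after inserting the factor $e^{-\epsilon e^{mw}}$, uniformly in $\epsilon\ge0$. Their sum is therefore
\[
\lim_{\epsilon\to0+}\int e^{-(\epsilon-i)e^{mw}}e^{m\lambda w}\,dw=\frac{\Gamma(\lambda)}{m}(-i)^{-\lambda}.\qedhere
\]
\end{proof}

\begin{lemma}\label{sing}
Suppose that $|\partial^jA|\lesssim_j\bar A(w):=e^{\gamma_1w_--\gamma_2w_+}$ for all $j$. Then, uniformly in $v,n\in\R$ and $t\ge0$,
\[
\big|\mathcal I_n[A\,E(v-\cdot,\cdot)]\big|\lesssim\bar A(n)\,\varpi(v-n,n)\,(1+t\beta(n))^{-2}.
\]
\end{lemma}

\begin{proof}
For $|n-v|\ge3$, this follows from \eqref{ibp} and \eqref{Ebd}. Suppose that $|n-v|\le3$, and define
\[
E^\flat=E-\kappa(w)\,x\log|x|+\tfrac12a(w)|x| .
\]
By \eqref{Eeq}, $\partial_x^2E^\flat=k^2E+VE-\kappa/x$. By Lemma \ref{back}(c) and \eqref{E2}, this function and each of its derivatives in $w$ is $O(\log(8/|x|))$ on $|x|\le4$. So $w\mapsto E^\flat(v-w,w)$ is bounded in $W^{2,1}(v-4,v+4)$.

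Change variables to $y=(B(v)-B(w))/\beta(v)$. On $|w-v|\le4$ this is a diffeomorphism with uniform bounds, and $v-w$ equals $y$ times a smooth nonvanishing function. Up to a unimodular factor, the integral becomes
\[
\int e^{ik\beta(v)ty}\big(F_1(y)\,y\log|y|+F_2(y)|y|+F_3(y)\big)\,dy .
\]
Here the $F_i$ are supported in a fixed interval, and $\|F_1\|_{C^2}+\|F_2\|_{C^2}+\|F_3\|_{W^{2,1}}\lesssim\bar A(n)$. The second derivative of the amplitude is
\[
F_1(0)\,\PV\frac{\mathbf 1_{|y|\le1}}{y}+2F_2(0)\,\delta(y)
\]
plus a function of $L^1$ norm $O(\bar A(n))$. The Fourier transform of this distribution is $O(\bar A(n))$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
(i) Apply \eqref{Abd} with $\mm=\langle\xi\rangle^J$ for all $J$, using the weights $W_0$ and $W_{-k-p}$. This gives $|\partial^jA|\lesssim_je^{-(k+p)w_+}$. Fix $v$. By \eqref{rep} and Lemma \ref{sing},
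\[
|\K g(t,v)|\lesssim_v\sum_ne^{\mu n_--(2k+p)n_+}(1+t\beta(n))^{-2}.
\]
This is $O(t^{-\lambda_1})$ for any $1<\lambda_1<\min\{2,\mu/m\}$, so it is integrable in $t$. By \eqref{evol},
\begin{equation}\label{prof}
\partial_t\big(e^{ikBt}g\big)=ikQe^{ikBt}\K g .
\end{equation}
Therefore $e^{ikB(v)t}g(t,v)$ converges, and by \eqref{repr} its limit is
\[
g_0(v)+Q(v)\lim_{\epsilon\to0+}ik\int_0^\infty e^{ik(B(v)+i\epsilon)t}\K g(t,v)\,dt=g_0(v)+Q(v)\Pi_{B(v)+i0}(v).
\]
By \eqref{jump}, this equals $g_\infty(v)$.

(ii) Let $G,h\in\mathcal S_\gamma$ with $\gamma>m+\mu$. By \eqref{NQ},
\[
\frac{Ng_0}{Q}(w)=\frac{aG}{Q}(w)-\PV\int\frac EI\,G(w+x)\,dx+\int E\,h(w+x)\,dx .
\]
As $w\to-\infty$, the first term and the parts of the two integrals over $x\le1$ are $O(e^{(\gamma-m)w})$, which is $o(e^{\mu w})$. For $x=v-w\ge1$, we have $e^{-\mu w}E/I\lesssim e^{-(m+\mu)v_--kv_+}$. By Lemma \ref{limit}(b) and dominated convergence,
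\[
e^{-\mu w}\frac{Ng_0}{Q}(w)\to C_+\int\varphi_0\Big(h-\frac G{b_0-B}\Big)dv .
\]
Since $Q\sim m(m+2)c_0e^{mw}$, it follows from \eqref{Zdef} and \eqref{consts} that $e^{-(m+\mu)w}Ng_0\to C_\sharp Z$. Lemma \ref{limit}(a) now gives
\begin{equation}\label{Alim}
e^{-(m+\mu)w}g_\infty(w)\to e^{i\pi\alpha}Z,\qquad e^{-(m+\mu)w}A(w)\to Z/C_\sharp .
\end{equation}
The first limit is \eqref{depl}.

(iii) Let $u=e^{-\gamma v}g_0$. This function is bounded and Lipschitz, and it tends to $\sigma$ at $-\infty$. We have
\[
e^{-\gamma w}Ng_0(w)=a(w)u(w)-\PV\int\frac{Q(w)}{I}\,E\,e^{\gamma x}u(w+x)\,dx .
\]
For $w\le0$, the integrand is $O(e^{-(k+\gamma)|x|})$ for $x\le-1$ and $O(e^{-(m+\mu-\gamma)x})$ for $1\le x\le-w$. The region $x\ge-w$ contributes $O(e^{(m+\mu-\gamma)w})$. On $|x|\le1$, the integrand minus $\kappa u(w)/x$ is $O(\log(2/|x|))$.

As $w\to-\infty$, we have $Q(w)/I\to V_*e^{-mx}$ and $E\to E_*$. By dominated convergence and \eqref{msymb}, $e^{-\gamma w}Ng_0\to C_\sharp\mathfrak s(\gamma)\sigma$. Dividing by $a-i\pi\kappa$ gives \eqref{symb}. Finally, $1+(k-\gamma)/m>-\alpha>-1$, so the only zero of $\mathfrak s$ in the range is $\gamma=m+k$. \qed

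\subsection{Proof of Theorem \ref{T3}}
Applying \eqref{Abd} with $\gamma=m+\mu$ and with $\gamma=-k-p$, we get
\begin{equation}\label{Apt}
|\partial^jA|\lesssim_je^{(m+\mu)w_--(k+p)w_+}\qquad\text{for all }j .
\end{equation}

{\bf Step 1: proof of \eqref{damp}.} Let $v=\log r\le0$, and write $\psi_k=-\sum_n\mathcal I_n$ with $\mathcal I_n=\mathcal I_n[AE(v-\cdot,\cdot)]$. By Lemma \ref{sing} and \eqref{Apt}, the terms with $n\ge0$ sum to $O(r^kt^{-2})$. Since $\varpi(x,w)\le e^{kx}$, the terms with $n\le0$ satisfy
\begin{equation}\label{piece}
|\mathcal I_n|\lesssim r^ke^{m(1+\alpha)n}(1+te^{mn})^{-2}.
\end{equation}
Since $0<\alpha<1$, summing gives $|\psi_k|\lesssim r^kt^{-1-\alpha}$.

The part of the sum over $v\le n\le0$ is also $O(r^{\mu-m}t^{-2})$, by \eqref{piece}. For $n\le v$, Lemma \ref{sing} gives $|\mathcal I_n|\lesssim r^{-\mu}e^{(2\mu-m)n}t^{-2}$, and these terms too sum to $O(r^{\mu-m}t^{-2})$. The two resulting bounds on $\psi_k$ together give \eqref{damp}.

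{\bf Step 2: proof of \eqref{corepsi}.} Write $v=w_t+y$, where $y$ is bounded above. Note that $e^{(m+\mu)w_t}e^{ky}=r^k(kc_0t)^{-1-\alpha}$. For fixed $j$, Lemma \ref{limit}(a) and \eqref{Alim} give, uniformly in $y$,
\[
e^{ikb_0t}\mathcal I_{w_t+j}=e^{(m+\mu)w_t}\Big[\frac Z{C_\sharp}\int\Psi(w-j)e^{ie^{mw}}e^{(m+\mu)w}E_*(y-w)\,dw+o(e^{ky})\Big].
\]
By \eqref{piece}, we may sum this relation over $j$.

The proof of Lemma \ref{sing} also applies to $E_*$, with the phase $e^{mw}$ and an extra factor $e^{-\epsilon e^{mw}}$, uniformly in $\epsilon\ge0$. So the sum of the integrals in the bracket is the limit, as $\epsilon\to0+$, of the integral in Lemma \ref{kum} with $z=\epsilon-i$. Since $ie^{my}=-\tau r^m$, this proves \eqref{corepsi}.

{\bf Step 3: proof of \eqref{coreom}.} Let $\psi_*$ be the main term in \eqref{corepsi}, and let $P_*$ be $r^2$ times the main term in \eqref{coreom}. Using \eqref{k1} and the identities $q-1+\alpha=\alpha'$ and $m\alpha\alpha'=m+2$, we find
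\[
\partial_tP_*=-ik\,m(m+2)c_0r^m\,e^{\tau r^m}\psi_* .
\]
By \eqref{k2}, $\psi_*$ satisfies the bound \eqref{damp}, and $P_*\to e^{i\pi\alpha}Zr^{m+\mu}$ as $t\to\infty$. On the other hand, by \eqref{prof} the function $P=e^{ikBt}g$ satisfies
\[
\partial_tP=-ikQ\,e^{ik(B-b_0)t}\big(e^{ikb_0t}\psi_k\big),\qquad P(\infty,v)=g_\infty(v).
\]

Fix $R\ge1$, and let $t\to\infty$ and $r\to0$. For times $t'\ge t$ with $t'r^m\le R$, \eqref{corepsi} gives $\partial_t(P-P_*)=o(r^{m+k}t'^{-1-\alpha})$. For times with $t'r^m\ge R$, \eqref{damp} gives $\partial_t(P-P_*)=O(r^\mu t'^{-2})$. Integrating from $t$ to $\infty$ and using \eqref{Alim}, we obtain
\[
P-P_*=o(r^{m+\mu})+o(r^{m+k}t^{-\alpha})+O(r^{m+\mu}/R).
\]
The constant in the last term does not depend on $R$, and $R$ is arbitrary. This proves \eqref{coreom}.

{\bf Step 4: proof of \eqref{weak} and \eqref{far}.} The left side of \eqref{weak} equals $\int h_1\K g\,dv$. By \eqref{repr}, this is
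\[
\int e^{-ikB(w)t}A(w)\mathcal E(w)\,dw,\qquad \mathcal E(w)=\int E(x,w)h_1(w+x)\,dx .
\]
By \eqref{E1}, $|\partial^j\mathcal E|\lesssim_je^{\mu w_--kw_+}$. By Lemma \ref{limit}(b), $e^{-\mu w}\mathcal E\to C_+\int\varphi_0h_1$ as $w\to-\infty$. In view of \eqref{Alim} and \eqref{Apt}, Lemma \ref{osc} applies with $\lambda'=k+p/2$. By \eqref{consts}, $ZC_+\Gamma(\lambda)/(mC_\sharp)=Y$, and \eqref{weak} follows.

For $v\ge0$ we have $e^{kv}E(v-w,w)\lesssim e^{\mu w_-+kw_+}$. By dominated convergence in \eqref{rep},
\[
\lim_{r\to\infty}r^k\psi_k(t,r)=-\int e^{-ikB(w)t}A(w)E_\infty(w)\,dw .
\]
Now Lemma \ref{limit}(c) and Lemma \ref{osc}, with $\lambda'=p/2$, give \eqref{far}. \qed

\end{document}
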